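\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Entropy-controlled LPP via total variation]{Entropy-controlled Last-Passage Percolation\\ via total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

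\begin{document}

\begin{abstract}
We give a proof in a few lines of the tail estimate of Berger and Torri for Entropy-controlled Last-Passage Percolation (E-LPP). Bounding the total variation of a path by its entropy separates time from space, and the only volume left to compute is that of an $\ell^1$ ball. The argument covers the continuous and the discrete settings. The discrete estimate is false as originally stated when the entropy budget is small: in that range we replace it by matching upper and lower bounds. As an application, the same count gives a short proof of the theorem of Berger and Torri on the heavy-tail variational problem of Dey and Zygouras, together with the exact order of its tail.
\end{abstract}

\maketitle

\section{Introduction: from Hammersley's LPP to the E-LPP}

Hammersley's Last-Passage Percolation (LPP) asks for the largest number $\cL_m$ of points on an up/right path, among $m$ independent uniform points of $[0,1]^2$. Hammersley \cite{Ha72} showed that $\cL_m$ is of order $\sqrt m$, and its fluctuations were identified by Baik, Deift and Johansson \cite{BDJ99}. An upper bound of the right order comes from a classical first moment argument. An ordered $k$-tuple of points has increasing abscissas with probability $1/k!$ and, independently, increasing ordinates with probability $1/k!$. Therefore
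\begin{equation}\label{eq:ham}
\bbP(\cL_m\ge k)\le \frac{m^k}{(k!)^2}\le\Big(\frac{e^2m}{k^2}\Big)^k ,
\end{equation}
by the inequality $k!\ge (k/e)^k$, which we use throughout.

Berger and Torri \cite{BT} introduced the \emph{Entropy-controlled} LPP (E-LPP), in which a path $s$ is subject only to a bound on its entropy $\frac12\int (s')^2$. Their main result is an analogue of \eqref{eq:ham} for this model. The motivation comes from directed polymers in a heavy-tail environment \cite{AL11,BT_HT,DZ}. In particular, they used their estimate to show that a variational problem proposed in \cite[Conjecture~1.7]{DZ} is finite.

Each term of the entropy couples a time increment with a space increment, and the existing arguments integrate this coupling. In \cite{BT}, the volume of the set of admissible $k$-tuples is computed by an induction on $k$ with two Beta integrals at each step. The lattice case is then sketched through a comparison of sums with integrals. The same first moment scheme is applied to other constraints in \cite{BT_LPP}. Recently, Baslingker, Spivak and Vir\'ag \cite{BSV} estimated the growth rate of a penalized Poisson version of the model. They bound an exponential sum over paths by Gaussian integration and the inequality of arithmetic and geometric means, and iterate over the scales of the weights.

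The point of this article is that the coupling can be discarded. By the Cauchy--Schwarz inequality, a bound on the entropy implies a bound on the total variation, and the latter does not involve time. The proof of \eqref{eq:ham} then applies, with the second factor $1/k!$ supplied by the volume of an $\ell^1$ ball.

Let us say which ingredients are borrowed. The link between length and entropy is classical, and it is used for non-directed paths in \cite[Section~3]{BT_LPP}. Total variation is one of the constraints treated in \cite[Theorem~2.3]{BT_LPP}, where it is seen to give the same order $\sqrt m$. First moment bounds over paths of given length are also a standard tool for greedy paths, see \cite{GM08}. Our contribution is to use total variation in place of the entropy, and to run the count on the lattice and with heavy-tail weights.

\subsection{Organization of the article}
Section~\ref{sec:main} contains the definitions and the statements. The tail estimate is proved in Section~\ref{sec:tail}, and the application to the variational problem in Section~\ref{sec:var}. No result of \cite{BT} is used. All references to statements of \cite{BT} are to its arXiv version.

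\section{Main Results}\label{sec:main}

\subsection{Entropy-controlled LPP}
Let $\Delta=\{(t_i,x_i)\}_{1\le i\le k}$ with $0\le t_1\le\dots\le t_k$, and put $(t_0,x_0)=(0,0)$. Its entropy is
\[
\ent(\Delta):=\frac12\sum_{i=1}^k\frac{(x_i-x_{i-1})^2}{t_i-t_{i-1}}
\]
if $0<t_1<\dots<t_k$, and $+\infty$ otherwise. We consider two random sets $\Upsilon_m$ of $m$ points:
\begin{itemize}
\item[(i)] \emph{continuous setting}: $m$ independent uniform points of $[0,t]\times[-x,x]$, where $t,x>0$;
\item[(ii)] \emph{discrete setting}: a uniform $m$-element subset of $\Lambda_{n,h}:=\llbracket 0,n\rrbracket\times\llbracket -h,h\rrbracket$, where $n,h\ge1$ are integers.
\end{itemize}
For $B>0$, the E-LPP is $\max\{|\Delta| : \Delta\subset\Upsilon_m,\ \ent(\Delta)\le B\}$. It is denoted by $\cL_m^{(B)}(t,x)$ in the first setting and by $L_m^{(B)}(n,h)$ in the second.

\begin{theorem}\label{thm:main}
Let $C_0=2e^2$. For every $B>0$ and all integers $1\le k\le m$, the following hold.

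\smallskip
\emph{(i) Continuous setting:} for all $t,x>0$,
\begin{equation}\label{eq:cont}
\bbP\big(\cL_m^{(B)}(t,x)\ge k\big)\le\Big(\frac{C_0\,(Bt/x^2)^{1/2}\,m}{k^2}\Big)^k .
\end{equation}

\emph{(ii) Discrete setting:} for all $n,h\ge1$ with $m\le nh$,
\begin{equation}\label{eq:disc}
\bbP\big(L_m^{(B)}(n,h)\ge k\big)\le\Big(\frac{C_0\,\big(\sqrt{Bn}\vee k\big)\,m}{h\,k^2}\Big)^k .
\end{equation}
\end{theorem}

Part (i) is \cite[Theorem~2.1-(i)]{BT}. Part (ii) coincides with \cite[Theorem~2.1-(ii)]{BT} when $k\le\sqrt{Bn}$. In \cite{BT} the bound is asserted for all $k\le m$ with $\sqrt{Bn}$ in place of $\sqrt{Bn}\vee k$. That assertion is false, because lattice points on the horizontal axis are collected at no cost.

\begin{proposition}\label{prop:lower}
For every $B>0$, $m\le nh$ and $1\le k\le m\wedge n$,
\begin{equation}\label{eq:lower}
\bbP\big(L_m^{(B)}(n,h)\ge k\big)\ge\Big(\frac1{3C_0}\Big(\frac{m}{hk}\wedge1\Big)\Big)^k .
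\end{equation}
\end{proposition}

\begin{remark}
Take $B=1$ and $k=m=n$. The probability is then at least $(3C_0h)^{-n}$, whereas the bound stated in \cite{BT} is $(C/(h\sqrt n))^n$ for a universal $C$. These are incompatible for large $n$. The faulty step is \cite[Lemma~3.2]{BT}: its bound on the number of admissible $k$-tuples vanishes as $B\downarrow0$, although there are always at least $\binom nk$ of them.

Nothing is lost, apart from the value of the constant, in the range $k>\sqrt{Bn}$ where \eqref{eq:disc} differs from the original statement. If $k>n$, the probability is zero. If $\sqrt{Bn}<k\le n$, then \eqref{eq:disc} and \eqref{eq:lower} show that its $k$-th root lies between $1/(3C_0)$ and $C_0$ times $\frac{m}{hk}\wedge1$. We do not examine here the effect of this correction on the discrete applications in \cite[Section~2.3]{BT}.
\end{remark}

\subsection{Application: continuous E-LPP with heavy-tail weights}
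Fix $\alpha\in(0,2)$, and let $\cP$ be a Poisson point process on $(0,\infty)\times[0,1]\times\bbR$ with intensity
\[
\mu(\dd w\,\dd t\,\dd x)=\tfrac\alpha2\,w^{-\alpha-1}\,\dd w\,\dd t\,\dd x .
\]
We call its points \emph{atoms}, and $w$ the \emph{weight} of the atom $(w,t,x)$. Let $\sD$ be the set of absolutely continuous paths $s:[0,1]\to\bbR$ with $s(0)=0$ and $\ent(s):=\frac12\int_0^1s'(t)^2\,\dd t<\infty$. (Absolute continuity and the starting point are implicit in \cite{BT}.) A path \emph{visits} $(w,t,x)$ if $s(t)=x$, and its energy $\pi(s)$ is the total weight of the atoms that it visits. For $\beta\ge0$, set
\begin{equation}\label{def:T}
\cT_\beta:=\sup_{s\in\sD}\big\{\beta\pi(s)-\ent(s)\big\}.
\end{equation}

\begin{theorem}\label{thm:var}
If $\alpha\in(0,1/2]$, then a.s.\ $\cT_\beta=+\infty$ for all $\beta>0$. If $\alpha\in(1/2,2)$, the following hold.
\begin{itemize}
\item[(a)] For $\beta>0$, $\cT_\beta$ has the law of $\beta^{2\alpha/(2\alpha-1)}\,\cT_1$.
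\item[(b)] There are $c_\alpha,C_\alpha\in(0,\infty)$ such that, for all $\beta,r>0$,
\begin{equation}\label{eq:tailT}
1-\exp\big(-c_\alpha\beta^\alpha r^{\frac12-\alpha}\big)\le\bbP(\cT_\beta>r)\le C_\alpha\beta^\alpha r^{\frac12-\alpha}.
\end{equation}
In particular, a.s.\ $0<\cT_\beta<\infty$ for all $\beta>0$, and $\bbE[(\cT_\beta)^p]<\infty$ if and only if $p<\alpha-\frac12$.
\item[(c)] Almost surely, $\beta\mapsto\cT_\beta$ is continuous on $[0,\infty)$.
\item[(d)] For each $\beta>0$, a.s.\ exactly one path attains the supremum in \eqref{def:T}.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~2.4]{BT}. The upper bound on the tail obtained there has exponent $\frac12-\alpha+\varepsilon$, for arbitrary $\varepsilon>0$.

\section{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}}\label{sec:tail}

\subsection{Proof of Theorem~\ref{thm:main}}
For $k$ points $\Delta=\{(t_i,x_i)\}_{1\le i\le k}$ with $0<t_1<\dots<t_k$, write $\delta_i=x_i-x_{i-1}$ and $\|\delta\|_1=\sum_i|\delta_i|$. The Cauchy--Schwarz inequality gives
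\begin{equation}\label{eq:CS}
\|\delta\|_1^2\le\sum_{i=1}^k(t_i-t_{i-1})\,\sum_{i=1}^k\frac{\delta_i^2}{t_i-t_{i-1}}=2\,t_k\,\ent(\Delta).
\end{equation}
The map $(x_1,\dots,x_k)\mapsto\delta$ preserves Lebesgue measure, and the ball $\{\|\delta\|_1\le R\}$ of $\bbR^k$ has volume $(2R)^k/k!$. Note also that if the E-LPP is at least $k$, then some set of exactly $k$ points has entropy at most $B$: keep the first $k$ points of an optimal set.

\subsubsection*{Continuous setting}
Let $R=\sqrt{2Bt}$. If $\cL_m^{(B)}(t,x)\ge k$, then by \eqref{eq:CS} some ordered $k$-tuple of distinct sample points has increasing times and satisfies $\|\delta\|_1\le R$. There are at most $m^k$ tuples. For a given one, the times increase with probability $1/k!$. The heights are independent of the times, with joint density at most $(2x)^{-k}$. Hence
\[
\bbP\big(\cL_m^{(B)}(t,x)\ge k\big)\le m^k\cdot\frac1{k!}\cdot\frac{(2R)^k}{k!\,(2x)^k}\le\Big(\frac{e^2\sqrt{2Bt}\;m}{x\,k^2}\Big)^k ,
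\]
which gives \eqref{eq:cont}.\qed

\subsubsection*{Discrete setting}
Let $R=\sqrt{2Bn}$. A $k$-element subset of $\Lambda_{n,h}$ with entropy at most $B$ is determined by its times, for which there are $\binom nk\le n^k/k!$ choices, and by a vector $\delta\in\bbZ^k$ with $\|\delta\|_1\le R$. The open unit cubes centered at these vectors are disjoint and lie in the $\ell^1$ ball of radius $R+k/2$, so there are at most $(2R+k)^k/k!$ choices for $\delta$. With $N=|\Lambda_{n,h}|\ge2nh$, a given $k$-element set is contained in $\Upsilon_m$ with probability $\prod_{i=0}^{k-1}\frac{m-i}{N-i}\le(m/N)^k$. Hence
\[
\bbP\big(L_m^{(B)}(n,h)\ge k\big)\le\frac{n^k}{k!}\cdot\frac{(2R+k)^k}{k!}\cdot\Big(\frac m{2nh}\Big)^k\le\Big(\frac{e^2\big(\sqrt{2Bn}+k/2\big)\,m}{h\,k^2}\Big)^k ,
\]
which gives \eqref{eq:disc} because $\sqrt2+\frac12\le2$.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}
The left-hand side of \eqref{eq:lower} is non-decreasing in $m$. Replacing $m$ by $m\wedge hk$, we may assume that $m\le hk$. Every subset of the axis $\llbracket1,n\rrbracket\times\{0\}$ has zero entropy, and $\Upsilon_m$ has exactly $k$ points on this axis with probability
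\[
\binom mk\ \prod_{i=0}^{k-1}\frac{n-i}{N-i}\ \prod_{j=0}^{m-k-1}\Big(1-\frac{n-k}{N-k-j}\Big),
\]
where $n(2h+1)\le N=|\Lambda_{n,h}|\le6nh$. The binomial coefficient is at least $(m/k)^k$. The first product is at least $k!\binom nkN^{-k}\ge(n/(eN))^k\ge(6eh)^{-k}$. Since $N-m\ge n(h+1)$, each factor of the second product is at least $1-\frac1{h+1}\ge e^{-1/h}$, so this product is at least $e^{-m/h}\ge e^{-k}$. Multiplying the three bounds gives $(m/(6e^2hk))^k$, as required.\qed

\section{Proof of Theorem~\ref{thm:var}}\label{sec:var}

Almost surely, the atoms have distinct positive times, and for all $u,R>0$ only finitely many of them satisfy $w>u$ and $|x|\le R$. We can therefore list the weights visited by a path $s$ as $w_1(s)\ge w_2(s)\ge\cdots$, completing the list with zeros if it is finite.

If $\Delta$ is a finite subset of the graph of $s$ with positive times, then $\ent(\Delta)\le\ent(s)$ by Cauchy--Schwarz on each time interval. Equality holds for the linear interpolation of $\Delta$, continued as a constant. So \eqref{def:T} can be written as a supremum over finite sets of atoms, and is measurable. The same applies if the paths are required to pass through a given point.

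We use two standard formulas for Poisson processes \cite[Chapter~4]{LP}. For measurable $f,g\ge0$,
\begin{align}
\bbE\sum_{\xi_1,\dots,\xi_k\in\cP\text{ distinct}}f(\xi_1,\dots,\xi_k)&=\int f\,\dd\mu^{\otimes k},\label{eq:fact}\\
\bbE\sum_{\xi\in\cP}g\big(\xi,\cP\setminus\{\xi\}\big)&=\bbE\int g(\xi,\cP)\,\mu(\dd\xi).\label{eq:mecke}
\end{align}

\subsection{Ideas of the proof}
Following Hambly and Martin \cite{HM07}, the proof in \cite{BT} ranks the weights of the environment in a box. It then decomposes dyadically both the rank and the entropy. We rank the weights \emph{along the path} instead, and bound $w_k(s)$ for all $k$ and all $s$ by a single first moment computation (Lemma~\ref{lem:key}). This gives the upper bound in \eqref{eq:tailT}, and also the domination needed for the existence of a maximizer. The lower bound comes from paths aimed at one atom, and continuity comes from convexity.

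\subsection{Lower bound and the case $\alpha\le1/2$}
Let $\beta,r>0$. If some atom satisfies $\beta w>r+x^2/(2t)$, then $\cT_\beta>r$. The number of such atoms is Poisson, and the substitution $x=\sqrt{2tr}\,v$ shows that its mean is
\[
\frac{\beta^\alpha}2\int_0^1\!\!\int_\bbR\Big(r+\frac{x^2}{2t}\Big)^{-\alpha}\dd x\,\dd t=c_\alpha\beta^\alpha r^{\frac12-\alpha},
\qquad c_\alpha:=\frac{\sqrt2}3\int_\bbR\frac{\dd v}{(1+v^2)^{\alpha}} .
\]
For $\alpha>1/2$, this proves the lower bound in \eqref{eq:tailT}. For $\alpha\le1/2$ we have $c_\alpha=\infty$, so $\cT_\beta=\infty$ a.s. Since $\cT_\beta$ is non-decreasing in $\beta$, this holds for all $\beta>0$ simultaneously. From now on $\alpha\in(1/2,2)$.

\subsection{Scaling relation}
For $a>0$, the map $(w,t,x)\mapsto(a^{1/\alpha}w,t,ax)$ preserves $\mu$. In the image environment, the path $as$ has energy $a^{1/\alpha}\pi(s)$ and entropy $a^2\ent(s)$. Thus $\cT_\beta$ has the law of $\sup_s\{\beta a^{1/\alpha}\pi(s)-a^2\ent(s)\}$. The choice $a=\beta^{\alpha/(2\alpha-1)}$ makes $\beta a^{1/\alpha}=a^2$ and proves (a).

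\subsection{Upper bound and moments of $\cT_\beta$}

\begin{lemma}\label{lem:key}
Let $y>0$ and $\theta=e\,y^{1-2\alpha}/(2\alpha-1)$. Outside an event of probability at most $2\theta$,
\begin{equation}\label{eq:key}
w_k(s)\le k^{-2/\alpha}\big(2y^2+4\,\ent(s)\big)\qquad\text{for all }s\in\sD\text{ and }k\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $N_k$ be the number of $k$-tuples of atoms with increasing times whose weights all exceed $k^{-2/\alpha}(y+\|\delta\|_1)^2$, where $\delta$ is the vector of space increments of the tuple. Suppose that \eqref{eq:key} fails for some $s$ and $k$, and put the $k$ heaviest atoms visited by $s$ in time order. By \eqref{eq:CS} they satisfy $\|\delta\|_1^2\le2\,\ent(s)$, so $(y+\|\delta\|_1)^2\le2y^2+4\,\ent(s)$ and $N_k\ge1$.

We compute $\bbE[N_k]$ by \eqref{eq:fact}. The times contribute $1/k!$, and each weight above a level $u$ contributes $u^{-\alpha}/2$. Thus
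\[
\bbE[N_k]=\frac1{k!}\Big(\frac{k^2}2\Big)^k\int_{\bbR^k}\big(y+\|\delta\|_1\big)^{-2\alpha k}\,\dd\delta .
\]
The inequality of arithmetic and geometric means gives $(y+\|\delta\|_1)^k\ge\prod_{i=1}^k(y+k|\delta_i|)$. Since $2\alpha>1$, it follows that
\[
\bbE[N_k]\le\frac1{k!}\Big(\frac{k^2}2\int_\bbR\frac{\dd v}{(y+k|v|)^{2\alpha}}\Big)^k=\frac1{k!}\Big(\frac{k\,y^{1-2\alpha}}{2\alpha-1}\Big)^k\le\theta^k .
\]
The probability that some $N_k$ is non-zero is therefore at most $1\wedge\sum_{k\ge1}\theta^k\le2\theta$.
\end{proof}

Since $\alpha<2$, the sum $Z=\sum_{k\ge1}k^{-2/\alpha}$ is finite. Let $\beta_0=1/(4Z)$. Summing \eqref{eq:key} over $k$ gives $\beta_0\pi(s)\le y^2/2+\ent(s)$ for every $s$, that is, $\cT_{\beta_0}\le y^2/2$. With $y=\sqrt{2r}$ we get
\[
\bbP(\cT_{\beta_0}>r)\le\frac{2e}{2\alpha-1}\,(2r)^{\frac12-\alpha},
\]
and (a) turns this into the upper bound in \eqref{eq:tailT}. The rest of (b) follows from \eqref{eq:tailT} and monotonicity in $\beta$. Negative moments are included, because $\bbP(\cT_\beta\le r)$ decays faster than any power of $r$ as $r\downarrow0$.

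\subsection{Continuity of $\beta\mapsto\cT_\beta$}
This map is a supremum of affine functions and is a.s.\ finite. Hence it is convex, and continuous on $(0,\infty)$. As $\beta\downarrow0$, it decreases to a limit, which equals $0=\cT_0$ a.s.\ by \eqref{eq:tailT}. This proves (c).

\subsection{Existence and uniqueness of the maximizer}
Fix $\beta>0$. By Lemma~\ref{lem:key}, a.s.\ \eqref{eq:key} holds for some finite $y$. We work on this event, and assume also that $\cT_{2\beta}<\infty$.

\subsubsection{Existence}
Let $(s_n)$ be a maximizing sequence. Its entropies are bounded, because
\[
\ent(s_n)\le\cT_{2\beta}-2\big(\beta\pi(s_n)-\ent(s_n)\big).
\]
Along a subsequence, $s_n'$ thus converges weakly in $L^2[0,1]$ to the derivative of some $s\in\sD$. Then $s_n\to s$ pointwise, $\ent(s)\le\liminf_n\ent(s_n)$, and all the paths stay in a fixed strip $|x|\le R$.

Let $k\ge1$ and $u>w_k(s)$. The strip contains finitely many atoms of weight larger than $u$, and those not visited by $s$ are not visited by $s_n$ for large $n$. Hence $w_k(s_n)\le u$ for large $n$, so that $\limsup_nw_k(s_n)\le w_k(s)$. By \eqref{eq:key}, $\sup_nw_k(s_n)$ is summable in $k$, and Fatou's lemma gives $\limsup_n\pi(s_n)\le\pi(s)$. Thus $s$ is a maximizer.

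\subsubsection{Uniqueness}
As in \cite{AL11,BT,HM07}, we show that a tie forces one weight to take a value prescribed by the rest of the environment. Let $s_1\ne s_2$ be maximizers. If they visited the same atoms, then $(s_1+s_2)/2$ would visit these atoms too, and would do strictly better by strict convexity of $\ent$. We may therefore assume that some atom $\xi=(w,z)$, with $z=(t,x)$, is visited by $s_1$ and not by $s_2$.

Write $F(\cQ)$ for the supremum \eqref{def:T} in an environment $\cQ$, and $F_z(\cQ)$ for the same supremum over paths through $z$. With $\cQ=\cP\setminus\{\xi\}$, optimality of $s_2$ gives $\cT_\beta=F(\cQ)$, and optimality of $s_1$ gives $\cT_\beta=\beta w+F_z(\cQ)$. So
\begin{equation}\label{eq:tie}
F(\cQ)=\beta w+F_z(\cQ)<\infty .
\end{equation}
For given $\cQ$ and $z$, at most one value of $w$ satisfies \eqref{eq:tie}, and $\mu$ has a density. By \eqref{eq:mecke}, the expected number of atoms $\xi$ satisfying \eqref{eq:tie} with $\cQ=\cP\setminus\{\xi\}$ is zero. This proves (d), and completes the proof of Theorem~\ref{thm:var}.\qed

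\end{document}
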